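\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,tikz,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exotic aspherical 4-manifolds from perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davis, Hayden, Huang, Ruberman and Sunukjian that closed aspherical smooth 4-manifolds can be homeomorphic without being diffeomorphic. The point is to apply the reflection group trick to chambers with perfect fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental group of a closed aspherical manifold determines its homotopy type, and the Borel conjecture asks whether it also determines the homeomorphism type. The corresponding smooth statement has long been known to fail from dimension five on, where even the torus has exotic smooth structures \cite[Chapter 15]{wall}. In dimension four it was disproved by Davis, Hayden, Huang, Ruberman and Sunukjian \cite{DHHRS}. We give a simpler proof of their theorem.

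\begin{theorem}\label{thm:main}
There are smooth, closed, orientable, aspherical 4-manifolds $Q$ and $Q'$ that are homeomorphic but not diffeomorphic. Such pairs occur with arbitrarily large second Betti number, and so in infinitely many homotopy types.
\end{theorem}

The proof in \cite{DHHRS} starts from compact manifolds $X,X'\simeq T^2$ that differ by a cork twist. Davis' reflection group trick \cite{davis83} assembles copies of $X$ into an open manifold $D(X)$, on which a right-angled Coxeter group $W$ acts, and this has a closed quotient $Q(X)$. The genera of embedded surfaces distinguish $D(X)$ from $D(X')$. The longest step is to descend to the quotients, by showing that $\pi_1(D(X))$ is characteristic in $\pi_1(Q(X))$. That step uses the flag-no-square subdivisions of Przytycki and \'Swi\k{a}tkowski, Moussong's hyperbolicity criterion, and an analysis of the $\Z^2$ subgroups of $\pi_1(Q(X))$. Baykur \cite{baykur} has since obtained nonorientable examples, and examples with arbitrarily many smooth structures, by taking the chambers from work of Akbulut and Yasui \cite{AY}. His argument relies on the same characteristic subgroup lemma.\footnote{Exotic 4-tori are discussed in \cite{conditional}, conditionally on recently proposed exotic 4-spheres. Nothing of that kind is assumed here.}

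We remove this step. A right-angled Coxeter group has no nontrivial perfect subgroup, as one sees by reducing its reflection matrices modulo powers of $2$. So if $\pi_1(N)$ is perfect, \emph{every} map $N\to Q(X)$ lifts to $D(X)$, for any flag triangulation. We therefore replace the torus by an explicit aspherical 2-complex with $H_1=0$ and $H_2\neq0$, and we thicken it to a 4-manifold $N$. Our invariant of a 4-manifold is whether $N$ embeds in it with a nonzero map on $H_2$. Because $N$ has codimension zero, we can also work piecewise linearly, with no need to smooth corners or surfaces in $D(X)$.

In \S\ref{sec:input} we construct $N$ and a homeomorphic pair $X,X'$, of which only $X'$ contains such a copy of $N$. We review the reflection group trick in \S\ref{sec:reflection}. In \S\ref{sec:embeddings} we show that $D(X)$ contains no such copy of $N$, and in \S\ref{sec:perfect} we deduce the same for $Q(X)$.

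The new ingredient is the use of perfect groups, and the rest is adapted from earlier work. The plan of reflecting a cork twist, and the idea behind Lemma~\ref{lem:sum}, come from \cite{DHHRS}. The move that produces $X$ and $X'$ from $N$ is the $W$-modification of \cite{AY}, which is built on Akbulut's cork \cite{akbulut,AM} and was first combined with reflections in \cite{baykur}. Lemma~\ref{lem:davis} is due to Davis. We include proofs of everything we take from these sources. As in \cite{DHHRS}, the deep inputs are Freedman's theorem on contractible manifolds and the adjunction inequality for Stein surfaces.

\subsection*{Conventions}
Homology has integer coefficients. We use the classical comparison of the smooth and PL categories. A smooth manifold has a smooth triangulation, unique up to PL homeomorphism, and smooth triangulations of the boundary extend over the manifold \cite{munkres-book}. Every PL 4-manifold has a compatible smooth structure, and PL homeomorphic smooth 4-manifolds without boundary, compact or not, are diffeomorphic \cite{munkres,cerf,HM}. Embeddings of one 4-manifold in another are understood to be PL; a smooth embedding gives one by triangulation. We call an embedding \emph{essential} if it induces a nonzero map on $H_2$.

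\section{The input manifolds}\label{sec:input}

For disjoint links $U,R\subset S^3$ with $U$ an unlink, let $M(U;R)$ be the handlebody whose Kirby diagram has dotted circles $U$ and $0$-framed 2-handles along $R$. It is obtained from $M(\emptyset;R)$ by removing neighborhoods of pushed-in disks bounded by $U$. If $R$ is also an unlink, then $M(\emptyset;R)$ is a boundary sum of copies of $S^2\times D^2$. Hence
\begin{equation}\label{eq:sphere}
M(U;R)\ \text{embeds in}\ S^4\ \text{whenever $R$ is an unlink.}
\end{equation}

\subsection{The manifold \texorpdfstring{$N$}{N}}
Fix an integer $r\geq5$. In the free group on $a,b$, put
\[
z_1=bab^{-1},\qquad z_2=b,\qquad z_i=b\,(aba^{-1}b^{-1})\,b^{-1}\quad(3\leq i\leq r),
\]
and let $u_i(a,b)=a^iz_ia^{-i}$. Let $Y$ be the 2-complex of the presentation
\[
\langle\, a,b,c,d\mid u_i(a,b)=u_{r+1-i}(c,d),\ \ 1\leq i\leq r\,\rangle .
\]

\begin{lemma}\label{lem:complex}
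The complex $Y$ is aspherical, $H_1(Y)=0$, and $H_2(Y)\cong\Z^{r-4}$.
\end{lemma}

\begin{proof}
The reduced word for any nonzero power of $z_i$ begins and ends with $b^{\pm1}$. So nothing further cancels in a product
\[
u_{i_1}^{n_1}\cdots u_{i_s}^{n_s}=a^{i_1}z_{i_1}^{n_1}a^{i_2-i_1}\cdots z_{i_s}^{n_s}a^{-i_s}
\]
with nonzero exponents and distinct consecutive indices. Thus the $u_i$ freely generate a free group. Up to homotopy, $Y$ is then the double mapping cylinder of two $\pi_1$-injective maps of graphs, and such a space is aspherical \cite[Theorem 1B.11]{hatcher}. The relations with $i=1,2,r-1,r$ abelianize to $a=0$, $b=0$, $d=0$, $c=0$. The rank of $H_2(Y)$ follows from $\chi(Y)=r-3$.
\end{proof}

Take a four-component unlink $U$, and a link $R=R_1\cup\dots\cup R_r$ whose components represent the relators in the free group $\pi_1(S^3\setminus U)$. Crossing changes of $R$ with itself do not affect these homotopy classes, so we may choose $R$ to be an unlink. Set
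\[
N=M(U;R)\simeq Y .
\]
Represent a basis of $H_2(N)$ by closed, connected, oriented smooth surfaces in $\inte N$. After adding trivial handles, we may assume that they all have the same genus $g\geq1$. This number $g$ is fixed from now on.

\subsection{The manifolds \texorpdfstring{$X$ and $X'$}{X and X'}}
We use Legendrian fronts in Gompf's standard form \cite[\S2]{gompf}. The front lies in a box, and each 1-handle has its two feet at equal heights on the left and right sides. To recover a dotted circle diagram, join the feet by nested parallel strands running around the top of the box, and put a dotted circle around the strands of each 1-handle. The Thurston--Bennequin number $tb$, measured against the $0$-framing, is the writhe minus the number of right cusps. Adding a zigzag lowers $tb$ by one and changes the rotation number by $+1$ or $-1$, as we choose. Every link in the complement of the dotted circles is isotopic to a Legendrian link in this form. We need two facts.
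\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{S1} If every 2-handle has framing $tb-1$, the handlebody has a Stein structure $J$. The class $c_1(J)$ is represented by the cocycle that assigns to each 2-handle the rotation number of its attaching circle \cite{eliashberg,gompf}.
\item\label{S2} If $S$ is a closed, connected, oriented smooth surface of genus $g\geq1$ in a Stein surface, with $[S]\neq0$ and $[S]\cdot[S]=0$, then $|\langle c_1(J),[S]\rangle|\leq 2g-2$ \cite{LM,AM}.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.65cm,thick]
\foreach \s in {0,8.8}{
\begin{scope}[shift={(\s,0)}]
\draw[rounded corners,fill=black!10] (-0.5,0) rectangle (0,3.3);
\draw[rounded corners,fill=black!10] (6,0) rectangle (6.5,3.3);
\draw[blue] (0,2.2)--(1.2,2.2) to[out=0,in=180] (2.8,1.7) to[out=180,in=0] (1.2,1.2)--(0,1.2);
\draw[blue] (6,2.2)--(2.8,2.2) to[out=180,in=0] (1.2,1.7) to[out=0,in=180] (2.8,1.2)--(3.8,1.2) to[out=0,in=180] (5.2,0.4)--(6,0.4);
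\draw[blue] (0,0.4)--(3.8,0.4) to[out=0,in=180] (5.2,1.2)--(6,1.2);
\node[blue] at (4.4,1.75) {$B$};
\node at (-0.25,-0.4) {$A$};
\node at (6.25,-0.4) {$A$};
\end{scope}}
\draw (0,2.9)--(6,2.9);
\draw (0.8,4.4) to[out=-30,in=180] (2.3,3.7)--(3.7,3.7) to[out=0,in=210] (5.2,4.4);
\node at (5.3,3.3) {$K$};
\node at (3,4.15) {$\Lambda$};
\draw[->] (6.9,1.7)--(7.9,1.7);
\begin{scope}[shift={(8.8,0)}]
\draw (0.8,4.4) to[out=-30,in=180] (2.3,3.7) to[out=0,in=180] (3.7,2.9)--(6,2.9);
\draw (0,2.9)--(2.3,2.9) to[out=0,in=180] (3.7,3.7) to[out=0,in=210] (5.2,4.4);
\node at (3,4.3) {$\Lambda\#K$};
\end{scope}
\end{tikzpicture}
\caption{The move that raises $tb(\Lambda)$ by one. At each crossing, the strand of smaller slope is in front.}\label{fig:move}
\end{figure}

Consider the block on the left of Figure~\ref{fig:move}. It has one 1-handle, with dotted circle $A$, and two Legendrian knots. The knot $K$ is a single horizontal strand. Below it, the Mazur curve $B$ runs over the handle three times: its upper two strands turn back in a clasp, and then its lower two strands cross once. Orient the top strand of $B$ leftward and the other two rightward. Then $B$ has three positive crossings and one right cusp, so
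\[
tb(B)=2,\qquad \operatorname{lk}(A,B)=\pm1 .
\]
When the strands are closed up, the rightmost crossing of $B$ is nugatory. Only two crossings remain, so $B$ is unknotted in $S^3$. The projection of $K$ is an embedded circle disjoint from that of $B$, so $K\cup B$ is an unlink.

Let $\Lambda$ be a component of an oriented front in standard form. We raise $tb(\Lambda)$ by the following move. By a Legendrian isotopy in the box, drag a cusp of $\Lambda$ downward until $\Lambda$ contains the lowest arc of the front. Place a new copy of the block underneath, and orient $K$ parallel to that arc. Then join $\Lambda$ to $K$ by one crossing, as in Figure~\ref{fig:move}. The new crossing is positive and the joining creates no cusps. So $tb(\Lambda)$ increases by one, and $tb$ is unchanged on the other components. In $S^3$, the move adds a split copy of $A\cup B\cup K$ and then forms the connected sum of $\Lambda$ with $K$.

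Put the diagram of $N$ in standard form, and apply the move to each $R_j$ until its Thurston--Bennequin number is at least $2g+1$. Call the resulting link $R^+=R_1^+\cup\dots\cup R_r^+$, and let $\bA$ and $\bB$ be the unions of all the copies of $A$ and of $B$. Since $K\cup B$ is an unlink, erasing $\bA$ undoes the connected sums:
\begin{equation}\label{eq:split}
U\cup R^+\cup\bB\ \text{is the split union of $U\cup R$ and the unlink $\bB$.}
\end{equation}
In particular $U\cup\bB$ is an unlink, as is $U\cup\bA$, and we can define
\[
X=M(U\cup\bA;\,R^+\cup\bB),\qquad X'=M(U\cup\bB;\,R^+\cup\bA).
\]
Both have as boundary the $0$-surgery on $U\cup R^+\cup\bA\cup\bB$.

\begin{proposition}\label{prop:input}
These manifolds have the following properties.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $X\simeq Y$, and the identity of the boundary extends to a homeomorphism $X\to X'$.
\item $X$ embeds in $S^4$.
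\item There is an essential embedding $N\to X'$.
\item There is no essential embedding $N\to X$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), the manifolds $C=M(A;B)$ and $C'=M(B;A)$ have the same boundary, and they are contractible because $\operatorname{lk}(A,B)=\pm1$. By Freedman's theorem, any homeomorphism between the boundaries of two compact contractible 4-manifolds extends over the manifolds \cite{freedman}, \cite[\S11.1]{FQ}. So there is a homeomorphism $C\to C'$ fixing the boundary. Now $X$ is obtained by attaching 2-handles along $R^+$ to
\[
X_0=M(U;\emptyset)\mathbin{\natural} C\mathbin{\natural}\cdots\mathbin{\natural} C,
\]
and $X'$ is obtained in the same way with $C'$ in place of $C$. This gives the homeomorphism. Collapsing each copy of $C$ is a homotopy equivalence $X_0\to M(U;\emptyset)$ that takes $R_j^+$ to a loop homotopic to $R_j$. Hence $X\simeq N\simeq Y$.

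For (b), the link $R^+\cup\bB$ is an unlink by \eqref{eq:split}, so \eqref{eq:sphere} applies.

For (c), statement \eqref{eq:split} shows that the subhandlebody $M(U\cup\bB;R^+)$ of $X'$ is $N$ with extra 1-handles. Thus $X'$ is built from $N$ by attaching 1- and 2-handles, and $H_2(N)\neq0$ injects into $H_2(X')$.

For (d), suppose that $f\colon N\to X$ is an essential embedding. The open set $f(\inte N)\subset\inte X$ is PL homeomorphic, and hence diffeomorphic, to $\inte N$. Its second homology is therefore generated by smooth surfaces of genus $g$. One of these surfaces, $S$, has $[S]\neq0$ in $H_2(X)$, and $[S]\cdot[S]=0$ by (b). Write $[S]$ as a linear combination of the 2-handles. Since $H_2(X_0)=0$, some $R_j^+$ has a coefficient $m\neq0$.

Add zigzags until every component of $R^+\cup\bB$ has $tb=1$. At least $2g$ zigzags are needed on $R_j^+$. Choosing those on $R_j^+$ to be all positive or all negative, and keeping the other choices fixed, we get two Stein structures $J_\pm$ on $X$ from \ref{S1}. They satisfy
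\[
|\langle c_1(J_+)-c_1(J_-),[S]\rangle|\geq 4g|m|\geq4g .
\]
By \ref{S2}, the left side is at most $4g-4$, a contradiction.
\end{proof}

\section{The reflection group trick}\label{sec:reflection}

This section recalls the construction of \cite{davis83} in the PL category. Here $X$ may be any compact, connected, orientable PL 4-manifold with nonempty boundary.

\subsection{The Coxeter group}
Triangulate $X$ so that the boundary complex $L$ is \emph{flag}, meaning that pairwise adjacent vertices always span a simplex. One barycentric subdivision achieves this. Let $V$ be the vertex set of $L$, and put
\[
W=\langle\, V\mid v^2=1\ \text{for all $v$},\ \ uv=vu\ \text{for adjacent $u,v$}\,\rangle .
\]
Write $\ell$ for word length, $W_T$ for the subgroup generated by $T\subset V$, and
\[
I(w)=\{v\in V:\ell(wv)<\ell(w)\}.
\]
We use three standard facts about Coxeter groups \cite[\S\S4.3, 4.7, 6.12]{davis-book}.
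\begin{enumerate}[label=(W\arabic*),leftmargin=3em]
\item\label{W1} The subgroup $W_{I(w)}$ is finite.
\item\label{W2} If $T\cap I(w)=\emptyset$, then $w$ is the unique shortest element of $wW_T$.
\item\label{W3} (Tits) The group $W$ acts faithfully on $\Z^V$ as follows. The generator $v$ negates $e_v$, fixes $e_u$ if $u$ is adjacent to $v$, and sends every other $e_u$ to $e_u+2e_v$.
\end{enumerate}

\subsection{The Davis complex}
The \emph{mirror} of $v\in V$ is the closed star of $v$ in the barycentric subdivision of $L$. For $x\in X$, let $V(x)$ be the set of vertices whose mirrors contain $x$. It is empty or spans a simplex of $L$. Define
\[
D(X)=(W\times X)/\!\sim,\qquad\text{where }(w,x)\sim(w',x)\text{ if }w^{-1}w'\in W_{V(x)} .
\]
This is a locally finite polyhedron on which $W$ acts properly. It is the union of the \emph{chambers} $wX$, each a copy of $X$. List the elements of $W$ as $w_1,w_2,\dots$ in order of nondecreasing length, and let $P_n=w_1X\cup\dots\cup w_nX$. Every compact subset of $D(X)$ lies in some $P_n$.

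\begin{lemma}[Davis]\label{lem:davis}
Each $P_n$ is a connected PL manifold. For $n\geq2$, the intersection $\Delta=P_{n-1}\cap w_nX$ is a PL 3-ball lying in the boundaries of both $P_{n-1}$ and $w_nX$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $P_1=X$. For $n\geq2$ the set $I=I(w_n)$ is nonempty. Nonadjacent vertices generate an infinite dihedral group, so \ref{W1} and the flag condition show that $I$ spans a simplex $\sigma$ of $L$.

The point $[w_n,x]$ lies in the chambers indexed by $w_nW_{V(x)}$. By \ref{W2}, one of these precedes $w_nX$ exactly when $V(x)$ meets $I$. So $\Delta$ is the union of the mirrors of the vertices of $\sigma$. This is a regular neighborhood of $\sigma$ in $\partial X$, hence a 3-ball \cite[Corollary 3.27]{RS}. A generic point of $\Delta$ lies in just one chamber of $P_{n-1}$, on its boundary, so $\Delta\subset\partial P_{n-1}$. It follows that $P_n=P_{n-1}\cup_\Delta w_nX$ is a connected PL manifold.
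\end{proof}

Thus $D(X)$ is a connected PL manifold. It has no boundary, because a generic boundary point of a chamber lies in a second chamber.

\subsection{The closed manifold}
Let $W_0$ be the kernel of the abelianization $W\to(\Z/2)^V$, and set $Q(X)=D(X)/W_0$.

\begin{lemma}\label{lem:closed}
The space $Q(X)$ is a closed orientable PL manifold, and $D(X)\to Q(X)$ is a regular covering with group $W_0$. The chamber $X$ embeds in $Q(X)$ as a retract. If $X$ is aspherical, then so is $Q(X)$.
\end{lemma}

\begin{proof}
Point stabilizers in $W$ are conjugates of the groups $W_{V(x)}$, which inject into $(\Z/2)^V$. So $W_0$ acts freely, and the quotient is compact because $W_0$ has finite index. Orienting $wX$ by the sign $(-1)^{\ell(w)}$ gives a $W_0$-invariant orientation of $D(X)$. The retraction is induced by $[w,x]\mapsto x$.

By Lemma~\ref{lem:davis}, $P_n$ is homotopy equivalent to a wedge of $n$ copies of $X$, so it is aspherical if $X$ is. Every sphere in $D(X)$ lies in some $P_n$. Hence $D(X)$ and $Q(X)$ are aspherical as well.
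\end{proof}

\section{Embeddings in the Davis complex}\label{sec:embeddings}

We return to the manifolds $N$, $X$ and $X'$ of \S\ref{sec:input}, and use the same flag triangulation $L$ of $\partial X=\partial X'$ to form $D(X)$ and $D(X')$. Say that a compact connected PL 4-manifold with boundary is \emph{$N$-free} if it embeds in $S^4$ and $N$ has no essential embedding in it. No orientations enter this definition.

\begin{lemma}\label{lem:sum}
Let $Z$ be obtained by gluing $Z_1$ to $Z_2$ along a PL 3-ball $\Delta$ in their boundaries. If $Z_1$ and $Z_2$ are $N$-free, then so is $Z$.
\end{lemma}

\begin{proof}
We have $H_2(Z)=H_2(Z_1)\oplus H_2(Z_2)$. Embed $Z_2$ in $S^4$, and let $\Delta\times[0,1]$ be the part of an exterior collar of $Z_2$ that lies over $\Delta$. The closure $E$ of the complement of this 4-ball is a 4-ball \cite[Corollary 3.13]{RS}, with $Z_2\subset E$ and $\Delta\subset\partial E$. Gluing on a 4-ball along a 3-ball does not change a PL manifold \cite[Lemma 3.25]{RS}. So we obtain an embedding
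\[
Z\subset Z_1\cup_\Delta E\cong Z_1
\]
whose kernel on $H_2$ is exactly $H_2(Z_2)$. In particular $Z$ embeds in $S^4$.

Given an embedding $N\to Z$, compose it with this one. The result is not essential, so the image of $H_2(N)$ in $H_2(Z)$ lies in $H_2(Z_2)$. By symmetry it also lies in $H_2(Z_1)$, and hence it is zero.
\end{proof}

\begin{proposition}\label{prop:cover}
There is no essential embedding $N\to D(X)$.
\end{proposition}

\begin{proof}
The chamber $X$ is $N$-free by Proposition~\ref{prop:input}(b) and (d). By Lemmas~\ref{lem:davis} and~\ref{lem:sum}, so is every $P_n$. Any embedding $N\to D(X)$ has image in some $P_n$, and is therefore zero on $H_2$.
\end{proof}

\section{Perfect subgroups}\label{sec:perfect}

\subsection{Lifting}
The following standard congruence argument is all the group theory needed to pass from $D(X)$ to $Q(X)$.

\begin{lemma}\label{lem:lift}
The group $W$ has no nontrivial perfect subgroup. Consequently, every map $N\to Q(X)$ lifts to $D(X)$.
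\end{lemma}

\begin{proof}
Let $\Gamma_k\leq GL(\Z^V)$ consist of the matrices congruent to the identity modulo $2^k$. By \ref{W3}, we may regard $W$ as a subgroup of $\Gamma_1$. For $s,t\in\Gamma_k$ we have
\[
st-ts=(s-1)(t-1)-(t-1)(s-1)\equiv0\pmod{2^{2k}},
\]
so $[\Gamma_k,\Gamma_k]\leq\Gamma_{2k}$. A perfect subgroup of $W$ therefore lies in every $\Gamma_k$, and is trivial.

Since $H_1(N)=0$, the group $\pi_1(N)$ is perfect. So the composite $\pi_1(N)\to\pi_1(Q(X))\to W_0$ is trivial, which is the condition for a lift to exist.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give $Q=Q(X)$ and $Q'=Q(X')$ smooth structures compatible with their PL structures. They are closed, orientable and aspherical by Lemma~\ref{lem:complex}, Proposition~\ref{prop:input}(a) and Lemma~\ref{lem:closed}. The homeomorphism $h\colon X\to X'$ of Proposition~\ref{prop:input}(a) fixes the mirrors. So $[w,x]\mapsto[w,h(x)]$ is a $W$-equivariant homeomorphism $D(X)\to D(X')$, and it descends to a homeomorphism $Q\to Q'$.

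Since $X'$ is a retract of $Q'$, Proposition~\ref{prop:input}(c) gives an essential embedding $N\to Q'$. If $Q$ and $Q'$ were diffeomorphic, they would be PL homeomorphic, and there would be an essential embedding $f\colon N\to Q$. By Lemma~\ref{lem:lift}, $f$ lifts to $D(X)$. The lift is an embedding, and it is essential because $f$ factors through it. This contradicts Proposition~\ref{prop:cover}.

Finally, $Q$ retracts onto $X\simeq Y$, so $b_2(Q)\geq r-4$, and $r\geq5$ was arbitrary.
\end{proof}

\begin{remark}
Apart from orientability, the proof uses only that $W_0$ has finite index in $W$ and acts freely. Following \cite{baykur}, one may replace $W_0$ by the preimage of $\{0,e\}\subset(\Z/2)^V$, where $e$ has exactly five nonzero coordinates. This subgroup acts freely because $|V(x)|\leq4$, and it contains elements of odd length. The same proof then gives nonorientable exotic pairs.
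\end{remark}

\begin{thebibliography}{99}

\bibitem{akbulut} S. Akbulut, \emph{A fake compact contractible 4-manifold}, J. Differential Geom. \textbf{33} (1991), 335--356.

\bibitem{AM} S. Akbulut and R. Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.

\bibitem{AY} S. Akbulut and K. Yasui, \emph{Cork twisting exotic Stein 4-manifolds}, J. Differential Geom. \textbf{93} (2013), 1--36.

\bibitem{baykur} R. \.I. Baykur, \emph{Exotic smooth structures on nonorientable 4-manifolds}, arXiv:2611.21967 (2026).

\bibitem{cerf} J. Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{conditional} \emph{Conditional consequences of the proposed exotic four-spheres for four-manifolds and solenoids}, preprint, arXiv:2612.09805 (2026).

\bibitem{davis83} M. W. Davis, \emph{Groups generated by reflections and aspherical manifolds not covered by Euclidean space}, Ann. of Math. (2) \textbf{117} (1983), 293--324.

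\bibitem{davis-book} M. W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DHHRS} M. Davis, K. Hayden, J. Huang, D. Ruberman and N. Sunukjian, \emph{Exotic aspherical 4-manifolds}, Ann. of Math. (2) \textbf{204} (2026), 777--794; arXiv:2411.19400.

\bibitem{eliashberg} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem{freedman} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{gompf} R. E. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. (2) \textbf{148} (1998), 619--693.

\bibitem{hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

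\bibitem{HM} M. W. Hirsch and B. Mazur, \emph{Smoothings of piecewise linear manifolds}, Ann. of Math. Studies 80, Princeton University Press, 1974.

\bibitem{LM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. \textbf{129} (1997), 509--525.

\bibitem{munkres} J. R. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. (2) \textbf{72} (1960), 521--554.

\bibitem{munkres-book} J. R. Munkres, \emph{Elementary differential topology}, revised ed., Ann. of Math. Studies 54, Princeton University Press, 1966.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{wall} C. T. C. Wall, \emph{Surgery on compact manifolds}, second ed., American Mathematical Society, 1999.

\end{thebibliography}

\end{document}
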